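# Shortest maximal common subsequences and longest minimal common supersequences in quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser, Irving and Middendorf (1996) gave cubic-time algorithms for finding a shortest maximal common subsequence and a longest minimal common supersequence of two strings. We solve both problems deterministically in $O(mn)$ time, for strings of lengths $m$ and $n$ over any alphabet. We also show that neither has a strongly subquadratic algorithm unless the Strong Exponential Time Hypothesis (SETH) fails. The algorithms follow from a structural theorem: each of the two solution sets is accepted by an acyclic deterministic automaton with $O(mn)$ states and transitions. Quadratic size is unconditionally optimal.

## 1. Introduction

Write $U\sqsubseteq V$ if $U$ is a subsequence of $V$, and $U\sqsubset V$ if also $U\ne V$. A *maximal common subsequence* (MCS) of $X$ and $Y$ is a common subsequence that is maximal under $\sqsubseteq$. A *minimal common supersequence* is defined dually. Let $m=|X|$ and $n=|Y|$, with $1\le m\le n$.

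A longest MCS and a shortest minimal common supersequence are found by the textbook quadratic dynamic program. We study the opposite extremes, where maximality or minimality has to be enforced explicitly.

### Previous results

* Fraser, Irving and Middendorf [7] gave $O(n^3)$-time algorithms for the **shortest MCS** and the **longest minimal common supersequence**. To my knowledge, no subcubic algorithm was known for either problem.
* Hirota and Sakai [8] enumerate MCSs with $O(n)$ delay after $O(n^2)$ preprocessing. For optimization over all MCSs, they build a DAG of size $O(n^3)$ in $O(n^3)$ time.
* Conte, Grossi, Punzi and Uno [6] build a deterministic automaton for all MCSs, which supports counting. Over $\sigma$ letters, their bounds are $O(\sigma n^3)$ size and $O(\sigma n^3\log n)$ time. The later index McDag [3] is small in practice but has no better worst-case bound.
* Sopp, Liyanage, Gong and Zhu [9] enumerate minimal common supersequences with $O(n)$ delay and $O(n^2)$ space, after $O(n^3)$ preprocessing.

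### New results

We work on a word RAM.

**Theorem 1.** Each of the following sets is accepted by an acyclic partial deterministic automaton with at most $4(m+1)(n+1)$ states and $8(m+1)(n+1)$ transitions:

* (a) the maximal common subsequences of $X$ and $Y$;
* (b) the minimal common supersequences of $X$ and $Y$.

Both automata can be built deterministically in $O(mn)$ time, over any alphabet.

**Corollary 2.** A shortest MCS and a longest minimal common supersequence can be found in $O(mn)$ time. Each of the two sets can be counted with $O(mn)$ additions of $O(n)$-bit integers, and enumerated with $O(n)$ delay after $O(mn)$ preprocessing.

*Proof.* Delete the states that cannot reach an accepting state. Then find a shortest or longest accepting path, count the accepting paths, or list them by depth-first search. ∎

**Theorem 3.** Assume SETH and let $\varepsilon>0$. Neither of the following can be done in $O(n^{2-\varepsilon})$ time:

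* (a) computing the length of a shortest MCS, over 7 letters;
* (b) deciding whether some minimal common supersequence has length $m+n$, over 18 letters.

**Theorem 4.** For each set in Theorem 1, there are inputs of length $O(n)$ for which even a nondeterministic automaton needs $\Omega(n^2)$ states.

Thus, under SETH, both optimization problems have time exponent exactly 2.

### Method

We use two ideas of Hirota and Sakai [8]. The first is to certify maximality by a few greedy embedding positions, so that the solutions become the paths of one DAG on which we can optimize. The second is that a prefix can have many extensions only if each extension makes a long jump [8, Lemmas 7 and 13].

Our MCS states are their pairs (*pref*, *safe*), which originate in the "swings" of Conte et al. [5]. The resulting automaton is essentially that of [6]. Section 3 reproves the known facts about it.

The main new observation is that the intervals from *pref* to *safe* in a fixed row never cross. This bounds the number of states. A potential argument then extends the jump bound from a single path to the whole automaton (Section 4). The same noncrossing principle applies to supersequences (Section 5).

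## 2. Noncrossing pairs

Two pairs $(a,b)$ and $(a',b')$ in a linear order *cross* if $a<a'<b<b'$ or $a'<a<b'<b$. We use three elementary facts.

**(N1)** A noncrossing family of pairs $a<b$ on $t\ge2$ points has at most $2t-3$ members, because it is the edge set of an outerplanar graph.

**(N2)** Applying a nondecreasing map to all endpoints of a noncrossing family creates no crossing.

**(N3)** Suppose a finite set of pairs has no two members $(a,b),(a',b')$ with $a<a'$ and $b<b'$. Then each member can be assigned one of its two coordinates so that no value is assigned twice in the same coordinate.

For (N3), sort by increasing second coordinate, breaking ties by decreasing first coordinate. Both coordinates are then monotone, so each member has a coordinate whose value is new.

## 3. The automaton for maximal common subsequences

Write $X(i,i']$ for $X[i+1..\min(i',m)]$, and similarly for $Y$. A *match* is a pair $(i,j)$ with $X[i]=Y[j]$.

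Let $f_c(i)$ be the first position after $i$ at which $X$ has the letter $c$, or $\infty$ if there is none. Set $f_c(\infty)=\infty$. Define $g_c$ in the same way for $Y$. These maps are nondecreasing.

Let $x(Z)$ be the length of the shortest prefix of $X$ containing $Z$, or $\infty$ if there is none. Define $y(Z)$ likewise. Then $x(Zc)=f_c(x(Z))$ and $y(Zc)=g_c(y(Z))$.

Say that $Z$ *fits* $(i,j)$ if $x(Z)\le i$ and $y(Z)\le j$. Let $M(i,j)$ be the set of MCSs of $X[1..i]$ and $Y[1..j]$. Appending the last letter of $T$ to $U$ shows:

$$T\text{ fits }(i,j),\quad x(U)<x(T),\quad y(U)<y(T)\quad\Longrightarrow\quad U\notin M(i,j).\tag{1}$$

**Lemma 5.** Let $i'+1$ and $j'+1$ be the last occurrences of $c$ in $X[1..i]$ and $Y[1..j]$. If $Zc\in M(i,j)$, then $Z\in M(i',j')$. The converse holds when $X[i]=Y[j]=c$.

*Proof.* If $T\sqsupset Z$ fits $(i',j')$, then $Tc\sqsupset Zc$ fits $(i,j)$. For the converse, suppose $T\sqsupset Zc$ fits $(i,j)$. Deleting the last letter of $T$ gives a proper supersequence of $Z$ that fits $(i-1,j-1)$. ∎

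Call a common subsequence $Z$ *viable* if $Z\in M(x,y)$, where $x=x(Z)$ and $y=y(Z)$. Its *corner* is $(x,y)$, which is either a match or $(0,0)$. Its *state* is $(x,y,x^*,y^*)$, where

$$x^*=\min\{x(T):T\sqsupset Z,\ y(T)=y\},\qquad y^*=\min\{y(T):T\sqsupset Z,\ x(T)=x\},$$

and $\min\emptyset=\infty$. The empty string has state $(0,0,\infty,\infty)$. Every member of every $M(i,j)$ is viable.

**Lemma 6.** Let $Z$ be viable, $x\le i\le m$ and $y\le j\le n$. Then $Z\in M(i,j)$ if and only if $i<x^*$, $j<y^*$, and $X(x,i]$ and $Y(y,j]$ share no letter.

*Proof.* The conditions are clearly necessary. Suppose $T\sqsupset Z$ fits $(i,j)$. If $y(T)=y$, then $x^*\le i$. If $x(T)=x$, then $y^*\le j$. Otherwise the last letter of $T$ occurs in both $X(x,i]$ and $Y(y,j]$. ∎

The *staircase* of $(x,y)$ consists of the componentwise minimal matches $(i,j)$ with $i>x$ and $j>y$. List them as $(i_1,j_1),\dots,(i_s,j_s)$, with $j_1<\dots<j_s$ and hence $i_1>\dots>i_s$. Put $i_0=j_{s+1}=\infty$ and

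$$q(b)=|\{r\in\{1,\dots,s\}:j_r\le b\}|.$$

Every match beyond $(x,y)$ is componentwise at least some staircase point. Therefore

$$\min\{i>x:X[i]\text{ occurs in }Y(y,b]\}=i_{q(b)}.\tag{2}$$

The symmetric statement also holds.

**Lemma 7.** The string $Zc$ is viable if and only if $Z$ is viable and $c=X[i_r]$ for a staircase point with $i_r\le x^*$ and $j_r\le y^*$. In that case its state is

$$\bigl(i_r,\ j_r,\ f_c(\min(x^*,i_{r-1})),\ g_c(\min(y^*,j_{r+1}))\bigr).$$

*Proof.* Put $i=f_c(x)$ and $j=g_c(y)$. By Lemma 5, $Zc$ is viable exactly when $i,j$ are finite and $Z\in M(i-1,j-1)$. By Lemma 6, this means that $Z$ is viable, $i\le x^*$, $j\le y^*$, and $(i,j)$ is a staircase point $(i_r,j_r)$.

The strings $T\sqsupset Zc$ with $y(T)=j_r$ are exactly the strings $T'c$ with $T'\sqsupset Z$ and $y(T')\le j_r-1$. By Lemma 6 and (2), the least value of $x(T')$ among these is $\min(x^*,i_{r-1})$. This gives the third coordinate, and the fourth is symmetric. ∎

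Lemma 7 defines an acyclic deterministic automaton $\mathcal A$ on the states of viable strings. Declare a state accepting if $x^*=y^*=\infty$ and its staircase is empty. By Lemma 6, $\mathcal A$ accepts exactly $M(m,n)$.

We also need a monotonicity property of the kind behind the cubic bound in [6].

**Lemma 8.** If $U$ and $V$ are viable and have the same corner, then $x^*(U)<x^*(V)$ and $y^*(U)<y^*(V)$ cannot both hold.

*Proof.* For distinct $U,V\in M(i,j)$, remove their longest common suffix to obtain $U^\circ,V^\circ$. Write $U<_XV$ if $x(U^\circ)<x(V^\circ)$. This implies $x(U)\le x(V)$. Define $<_Y$ similarly.

By Lemma 5, $U^\circ$ and $V^\circ$ lie in a common set $M(\cdot,\cdot)$. So they are nonempty and have different last letters. Their $x$-values therefore differ, as do their $y$-values. By (1), the two comparisons go in opposite directions. Thus exactly one of $U<_XV$ and $V<_XU$ holds, and $U<_XV$ is equivalent to $V<_YU$.

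*Claim.* If $U,V\in M(i,j)$, $U<_XV$, $k\ge j$ and $U\in M(i,k)$, then $V\in M(i,k)$.

Take a counterexample with $|V|$ least, and let $T\sqsupset V$ fit $(i,k)$. Then $y(T)>j\ge y(U)$. By (1),
$$x(T)\le x(U)\le x(V)\le x(T).$$
So $T,U,V$ end in the same letter. Deleting that letter from all three and applying Lemma 5 gives a smaller counterexample. This proves the claim.

Now let $U\neq V$ have the same corner, named so that $U<_XV$. The claim gives $y^*(U)\le y^*(V)$. Since $V<_YU$, its symmetric version gives $x^*(V)\le x^*(U)$. ∎

## 4. Proof of Theorem 1(a)

### 4.1 States

We define families $L_0,\dots,L_m$ of pairs in $\{0,\dots,n,\infty\}$. Let $L_0=\{(0,\infty)\}$. For $i\ge1$, put $c=X[i]$ and $g=g_c$. The family $L_i$ consists of the following children of all pairs $(a,b)\in L_{i-1}$:

* the *skip child* $(a,\min(b,g(a)))$;
* the *take child* $(g(a),g(b))$, provided $g(a)<g(b)$.

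**Lemma 9.** Every $L_i$ is noncrossing.

*Proof.* We use induction on $i$. Two take children do not cross, by (N2).

Every finite endpoint of a take child is an occurrence of $c$ in $Y$. A skip child has no occurrence of $c$ strictly between its endpoints. So a take child and a skip child do not cross.

Suppose two skip children cross:
$$a<a'<\min(b,g(a))<\min(b',g(a')).$$
From $a<a'<g(a)$ we get $g(a')=g(a)$. The last inequality then forces $b<b'$. Hence $a<a'<b<b'$, and the parents cross. ∎

**Lemma 10.** For every state $(x,y,x^*,y^*)$, the pair $(y,y^*)$ belongs to $L_x$. If $x>0$, it is a take child.

*Proof.* This holds for the initial state. Consider the transition in Lemma 7, and follow skip children from $(y,y^*)\in L_x$ through rows $x+1,\dots,i_r-1$. By the symmetric form of (2), we reach $(y,\min(y^*,j_{r+1}))$. Since $j_r\le\min(y^*,j_{r+1})$, this pair has a take child in row $i_r$. That child is $(j_r,g_c(\min(y^*,j_{r+1})))$, as required. ∎

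Call $(x,y,y^*)$ the *$Y$-triple* of a state and $(x,y,x^*)$ its *$X$-triple*. By Lemma 8 and (N3), we can assign each state one of its two triples, injectively. Fix such an assignment.

If $X[x]$ occurs $t$ times in $Y$, the take children in row $x$ have their endpoints among $t+1$ points. By Lemma 9 and (N1), there are at most $2t$ of them. Let $\rho\le mn$ be the number of matches. There are then at most $2\rho$ $Y$-triples with $x>0$, and symmetrically at most $2\rho$ such $X$-triples. Hence **$\mathcal A$ has at most $4\rho+1$ states.**

### 4.2 Transitions

**Lemma 11.** The staircases of all corners have total size at most $2(m+1)(n+1)$. Given tables of the maps $f_c$ and $g_c$, they can be computed in $O(mn)$ total time.

*Proof.* For a corner $(x,y)$, let $\delta\ge1$ be least such that $(x+\delta,y+\delta)$ is a match or lies outside $[0,m]\times[0,n]$. The segments $\{(x+t,y+t):0\le t<\delta\}$ of distinct corners are disjoint. So $\sum\delta\le(m+1)(n+1)$.

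Each staircase point $(i,j)$ has $i\le x+\delta$ or $j\le y+\delta$. Staircase points have distinct rows and distinct columns, so $s\le2\delta$.

To find the points with $i\le x+\delta$, scan these rows in increasing order. Keep $(i,g_{X[i]}(y))$ whenever its second coordinate is finite and smaller than all earlier ones. Scan the columns symmetrically and merge the two lists. This takes $O(\delta)$ time. ∎

Write $q_{x,y}$ for the function $q$ at the corner $(x,y)$. A state with $Y$-triple $(x,y,b)$ has at most $q_{x,y}(b)$ outgoing transitions.

**Lemma 12.** Summing over all distinct $Y$-triples,
$$\sum_{(x,y,b)}q_{x,y}(b)\le2(m+1)(n+1)+n(2m+1).$$

*Proof.* Lemma 11 pays for the largest value of $y^*$ at each corner. We pay for the other values with tokens.

Let $\beta<b$ be consecutive values of $y^*$ at a corner $(x,y)$, with $q(\beta)\ge1$. Put $i=i_{q(b)}$ and create the $q(\beta)$ tokens
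$$(h,i,b),\qquad h\in\{j_1,\dots,j_{q(\beta)}\}.$$
By (2), no letter of $X(x,i-1]$ occurs in $Y(y,b]$. So $(y,\beta)$ and $(y,b)$ are their own skip children up to row $i-1$. Each token therefore satisfies

$$(y,\beta),(y,b)\in L_{i-1},\qquad y<h\le\beta<b,\qquad h\le g_{X[i]}(y)\le b.\tag{3}$$

*The tokens are distinct.* Suppose $(h,i,b)$ arises from both $(x,y,\beta)$ and $(x',y',\beta')$. If $y<y'$, then $y<y'<h\le\beta<b$. So $(y,\beta)$ and $(y',b)$ cross in $L_{i-1}$, which is impossible. By symmetry, $y=y'$.

Suppose next that $x<x'$. Both corners are then matches, so $X[x']=Y[y]=X[x]$. By Lemma 10, the finite endpoint $\beta$ satisfies $Y[\beta]=X[x]$. Thus $X[x']$ occurs in $Y(y,b]$ although $x<x'<i$, a contradiction. Hence $x=x'$, and then $\beta=\beta'$.

*Each $h\in\{1,\dots,n\}$ occurs in at most $2m+1$ tokens.* Say that $(a,b)$ *covers* $h$ if $a<h\le b$. Let $E_i$ be the set of right endpoints of the pairs in $L_i$ that cover $h$. Our potential is $|E_i|$.

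Fix $i\geq1$, and put $g=g_{X[i]}$ and $p=g(h-1)$. For $a<h$, either $g(a)=p$ or $g(a)<h$. Among the pairs $(a,b)\in L_{i-1}$ that cover $h$ and have $b\ge p$, let

* $F_i$ be the set of right endpoints of those with $g(a)=p$;
* $G_i$ be the set of right endpoints of those with $g(a)<h$.

By (3), every token $(h,i,b)$ has $b\in F_i$.

We have $|F_i\cap G_i|\le1$. Otherwise take $b<b'$ in the intersection, a pair $(a,b)$ witnessing $b\in G_i$, and a pair $(a',b')$ witnessing $b'\in F_i$. Then $g(a)<g(a')$, so $a<a'<h\le b<b'$. This is a crossing.

Now consider a child of $(a,b)\in L_{i-1}$ that covers $h$.

* If it is a skip child, then its parent covers $h$ and $g(a)=p$. Its right endpoint is $\min(b,p)$.
* If it is a take child, then $g(a)<h\le g(b)$. If $b<p$, its right endpoint is $g(b)=p$. If $b\ge p$, then $b\in G_i$.

Consequently
$$E_i\subseteq\{p\}\cup\{b\in E_{i-1}:b<p\}\cup g(G_i),$$
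and so
$$|E_i|\le1+|E_{i-1}|-|F_i\cup G_i|+|G_i|\le|E_{i-1}|-|F_i|+2.$$
Since $|E_0|=1$, summing over $i$ gives $\sum_i|F_i|\le2m+1$. Summing over $h$ proves the lemma. ∎

Apply Lemma 12 to the states assigned a $Y$-triple, and its symmetric version to the rest. The number of transitions is at most
$$4(m+1)(n+1)+n(2m+1)+m(2n+1)\le8(m+1)(n+1).$$

### 4.3 Construction

Using $O(mn)$ equality tests, rename the letters of $X$ as integers in $\{1,\dots,m\}$ and all other letters as $0$. Tabulate $f_c$ and $g_c$ in $O(m(m+n))=O(mn)$ time.

Process the rows $x=0,\dots,m$ in order. Transitions strictly increase $x$, so all transitions into row $x$ are known when we reach it. Radix sort them by the target's $(y,y^*,x^*)$ and identify equal targets. This costs $O(n)$ plus the number of these transitions.

For each corner in the row, compute its staircase and visit its states in increasing order of $y^*$. Maintain $q(y^*)$ with a pointer that only moves forward. For each state, generate the transitions $r=q(y^*),q(y^*)-1,\dots$ while $r\ge1$ and $i_r\le x^*$. By Lemma 7, each takes constant time.

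The bounds above give total time $O(mn)$. This proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Let $u(Z)$ and $v(Z)$ be the lengths of the longest prefixes of $X$ and $Y$ that are subsequences of $Z$. Define $\varphi_c(i)=i+1$ if $0\le i<m$ and $X[i+1]=c$, and $\varphi_c(i)=i$ otherwise, including for $i=-\infty$. Define $\psi_c$ likewise for $Y$. These maps are nondecreasing, and
$$u(Zc)=\varphi_c(u(Z)),\qquad v(Zc)=\psi_c(v(Z)).$$

In this section the *corner* of $Z$ is $(u,v)=(u(Z),v(Z))$. Call $Z$ *reduced* if no proper subsequence has the same corner. Prefixes of reduced strings are reduced. The minimal common supersequences are exactly the reduced strings with corner $(m,n)$.

With $\max\emptyset=-\infty$, put
$$u^-=\max\{u(T):T\sqsubset Z,\ v(T)=v\},\qquad v^-=\max\{v(T):T\sqsubset Z,\ u(T)=u\}.$$
Each of the conditions $u^-<u$ and $v^-<v$ is equivalent to $Z$ being reduced. The *state* of a reduced string consists of its *$X$-pair* $(u^-,u)$ and its *$Y$-pair* $(v^-,v)$.

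Say that $c$ *advances* $X$ if $\varphi_c(u)=u+1$, and similarly for $Y$. If $c$ advances neither string, then $Zc$ is not reduced.

**Lemma 13.** Let $Z$ be reduced.

1. If $c$ advances $Y$, the $X$-pair of $Zc$ is $(\varphi_c(u^-),\varphi_c(u))$.
2. If $c$ advances only $X$ and $Zc$ is reduced, the $X$-pair of $Zc$ is $(u,u+1)$.

The symmetric statements hold for $Y$-pairs.

*Proof.* In case 1, the strings $T\sqsubset Zc$ with $v(T)=v+1$ are exactly the strings $T'c$ with $T'\sqsubset Z$ and $v(T')=v$. In case 2, $Z$ itself shows that $u^-(Zc)\ge u$, and reducedness gives equality. ∎

So the state of $Z$ determines whether $Zc$ is reduced, by part 1 or its symmetric version. It also determines the new state. We obtain an acyclic deterministic automaton, accepting at corner $(m,n)$, with at most two transitions per state.

**Lemma 14.** For fixed $v$, the $X$-pairs of states are noncrossing. For fixed $u$, so are the $Y$-pairs.

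*Proof.* A *unit pair* $(i,i+1)$ crosses nothing. For $v=0$, the only other $X$-pair is $(-\infty,0)$. For $v>0$, Lemma 13 shows that every non-unit $X$-pair is the image under $\varphi_{Y[v]}$ of an $X$-pair for $v-1$. Apply (N2) and induction. The second statement is symmetric. ∎

**Lemma 15.** If $U$ and $V$ are reduced and have the same corner, then $u^-(U)<u^-(V)$ and $v^-(U)<v^-(V)$ cannot both hold.

*Proof.* Take a counterexample whose corner $(u,v)$ has $u+v$ least. Only the empty string is reduced at $(0,0)$, so $U$ and $V$ are nonempty.

Neither pair of $U$ is a unit pair. By Lemma 13, its last letter $c$ advanced both strings. Thus $X[u]=Y[v]=c$ and $U=U'c$, where $U'$ has corner $(u-1,v-1)$. The last letter of $V$ advanced at least one string, so $V=V'c$.

If $V'$ also has corner $(u-1,v-1)$, then Lemma 13 and monotonicity make $U',V'$ a smaller counterexample.

Otherwise, by symmetry, $V'$ has corner $(u-1,v)$. Then $c$ advances $X$ after both $U'$ and $V'$, so
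$$\psi_c(v^-(U'))=v^-(U)<v^-(V)=\psi_c(v^-(V'))<v=\psi_c(v-1).$$
Hence $v^-(U')<v^-(V')<v-1<v$. The $Y$-pairs of $U'$ and $V'$ cross, contradicting Lemma 14. ∎

By Lemma 14 and (N1), there are at most $2m+1$ $X$-pairs for each $v$, and at most $2n+1$ $Y$-pairs for each $u$. By Lemma 15 and (N3), the number of states is at most
$$(n+1)(2m+1)+(m+1)(2n+1)\le4(m+1)(n+1).$$
There are at most twice as many transitions.

To build the automaton, process the corners in lexicographic order. At each corner, group the incoming transitions by the target's $u^-$, and then split each group by $v^-$. With reusable bucket arrays and lists of the nonempty buckets, this takes time linear in the number of incoming transitions. Each resulting state generates its outgoing transitions in constant time. The total is $O(mn)$, which proves Theorem 1(b). ∎

## 6. Lower bounds

The Orthogonal Vectors problem (OV) gives $a_1,\dots,a_N,b_1,\dots,b_N\in\{0,1\}^d$ and asks whether $\langle a_i,b_j\rangle=0$ for some $i,j$. Under SETH, it has no $O(N^{2-\varepsilon}\operatorname{poly}(d))$-time algorithm for any $\varepsilon>0$ [10]. Both reductions below run in $O(Nd)$ time.

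### 6.1 Proof of Theorem 3(a)

As in the hardness proof for longest common subsequence [1], we slide one list of vector gadgets along another. The additional task is to rule out short maximal subsequences that ignore the intended alignment.

**Vector gadgets.** Put
$$A(a)=a[1]\,2\,a[2]\,2\cdots a[d]\,2\,2,\qquad B(b)=C_{b[1]}\cdots C_{b[d]},$$
where $C_0=012$ and $C_1=12012$. These use a saved greedy step to express a disjunction, as do the clause strings of [4]. We have

$$A(a)\sqsubseteq B(b)\iff\langle a,b\rangle\ne0.\tag{4}$$

Indeed, if the vectors are orthogonal, greedy matching of $a[k]\,2$ ends at the end of $C_{b[k]}$ for every $k$. The final $2$ is then unmatched. If $a[k]=b[k]=1$, then
$$A(a)\sqsubseteq(012)^{k-1}\,12\,(012)^{d-k+1}\sqsubseteq B(b).$$

**The strings.** Use four more letters $\mathtt s,\mathtt e,\mathtt p,\mathtt q$. Set $L=2d+3$, $w=3L$, $R=2N$, $K=w(R+1)$, and $b_{N+j}=b_j$. Define
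$$P_i=\mathtt s\,A(a_i)\,\mathtt e,\qquad Q_j=(012)^{2L}\,\mathtt s\,B(b_j)\,\mathtt e,\qquad D=\mathtt p^w\mathtt q^w,$$
$$P=P_1\cdots P_N,\qquad X=\mathtt p^KP\,\mathtt q^K,\qquad Y=DQ_1DQ_2\cdots DQ_RD.$$
Each $P_i$ has length $L$. We show that an orthogonal pair exists if and only if some MCS is shorter than
$$\tau=w(R+2-N)+NL.$$

**The form of an MCS.** Every subsequence of $X$ has the form $Z=\mathtt p^kW\mathtt q^\ell$ with $W\sqsubseteq P$. Put
$$\alpha=\max(1,\lceil k/w\rceil),\qquad\beta=\max(1,\lceil\ell/w\rceil),\qquad\gamma=R+2-\alpha-\beta.$$
Greedy matching from both ends shows that $Z\sqsubseteq Y$ exactly when $\gamma\ge0$ and $W$ is a subsequence of the *window* $Q_\alpha\cdots Q_{\alpha+\gamma-1}$. We call the $Q_j$ in the window its *blocks*.

If $Z$ is maximal, then $k=w\alpha$, $\ell=w\beta$, and $W$ is an MCS of $P$ and the window. If $\gamma>0$, then $W$ does not fit in the first $\gamma-1$ blocks, since otherwise another $\mathtt q$ could be added. Finally,

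$$|Z|=w(R+2-\gamma)+|W|.\tag{5}$$

**Suppose $a_i$ and $b_j$ are orthogonal.** Choose $\alpha\in\{1,\dots,N\}$ with $\alpha+i-1\equiv j\pmod N$, and let $\beta=R+2-N-\alpha$. Extend the common subsequence $\mathtt p^{w\alpha}(\mathtt{se})^N\mathtt q^{w\beta}$ to an MCS $Z$.

Extending cannot decrease $\alpha$ or $\beta$, and $(\mathtt{se})^N$ needs $N$ blocks. So the window is unchanged. An embedding of $P$ in this window would use every $\mathtt s$ and $\mathtt e$. It would therefore embed $A(a_i)$ in $B(b_j)$, contrary to (4). Thus $|W|<NL$ and $|Z|<\tau$.

**Suppose there is no orthogonal pair.** Then $P_i\sqsubseteq Q_j$ for all $i,j$. Take any MCS $Z$ and write $W=W_1\cdots W_N$ with $W_i\sqsubseteq P_i$.

Let $h_i$ be the least number of initial blocks of the window that contain $W_1\cdots W_i$. Then $h_0=0$, $h_N=\gamma$, and $h_i-h_{i-1}\in\{0,1\}$. Call $i\in\{1,\dots,N\}$ *slack* if $h_i=h_{i-1}$. Exactly $N-\gamma$ indices are slack.

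*Claim.* If none of $i,i+1,i+2$ is slack, then $W_i=P_i$.

Let $W'$ be $W$ with $W_i$ replaced by $P_i$. By maximality, it suffices to embed $W'$ in the window. Embed $W_1\cdots W_{i-1}$ in the first $h_{i-1}$ blocks, and $P_i$ in block $h_i$. If $i\ge N-1$, put the remaining piece, if there is one, in the next block.

Now let $i\le N-2$. Some $W_t$ with $t\in\{i+1,i+2\}$ contains $\mathtt s$ or $\mathtt e$. Otherwise $W_{i+1}W_{i+2}\sqsubseteq(012)^{2L}$, which would give $h_{i+2}\le h_i+1$. If $t=i+2$, put $W_{i+1}$ in block $h_i+1$. In either case, all of $W'$ before $W_t$ now lies in the first $h_t-1$ blocks.

Consider the greedy embedding of the original string $W$.

* If $W_t$ ends with $\mathtt e$, its image ends at the last position of block $h_t$. We can re-embed $W_t$ entirely in that block.
* If $W_t$ starts with $\mathtt s$, then by (4) the rest of $W_t$ fits in the block where that $\mathtt s$ is matched. So its image already lies entirely in block $h_t$.

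In both cases we can keep the original embedding of everything after $W_t$. This proves the claim.

At most $3(N-\gamma)$ indices therefore have $W_i\ne P_i$. Hence $|W|\ge NL-w(N-\gamma)$, and (5) gives $|Z|\ge\tau$. ∎

### 6.2 Proof of Theorem 3(b)

Consider paths from $(0,0)$ to $(m,n)$ in which each step increases one coordinate by 1. Call such a path *clean* if, ignoring letters whose indices are out of range,

* each step $(i-1,j)\to(i,j)$ has $X[i]\notin\{Y[j],Y[j+1]\}$;
* each step $(i,j-1)\to(i,j)$ has $Y[j]\notin\{X[i],X[i+1]\}$.

**Lemma 16.** A minimal common supersequence of length $m+n$ exists if and only if a clean path exists.

*Proof.* In a minimal common supersequence, any embedding of $X$ and any embedding of $Y$ together cover all positions. If the length is $m+n$, the two embeddings are complementary, and so each is unique. Conversely, an interleaving of $X$ and $Y$ in which both embeddings are unique is minimal.

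An embedding is unique exactly when it is both leftmost and rightmost. This means that each unused letter differs from the nearest used letter on each side. Interleavings correspond to paths, and this condition for both strings is cleanness. ∎

The *Fréchet distance* of two curves is the infimum, over continuous nondecreasing traversals of both, of the largest distance between simultaneous positions. We use the following reduction.

**Theorem (Buchin, Ophelders and Speckmann [2, Sections 5–6]).** Consider an OV instance with no zero vector and with $d$ larger than a fixed constant. In $O(Nd)$ time one can construct two polygonal curves in $\mathbb R$, with $O(Nd)$ vertices at integers bounded by an absolute constant. Their Fréchet distance is at most 1 if an orthogonal pair exists, and at least 3 otherwise.

The excluded OV instances are solvable in linear time.

Scale the curves by 3 and subdivide them into unit steps. This gives integer sequences $p_1,\dots,p_m$ and $q_1,\dots,q_n$ of length $O(Nd)$, in which consecutive terms differ by at most 1. The distance is now at most 3 or at least 9. If $|p_1-q_1|>3$, answer "no". Otherwise set
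$$X[i]=p_i\bmod18,\qquad Y[j]=(q_j+9)\bmod18.$$
Then $X[i]=Y[j]$ exactly when $p_i-q_j\equiv9\pmod{18}$.

**Suppose the distance is at most 3.** Take traversals that stay at distance less than 4, and round their parameters down to vertex indices. This gives a monotone sequence from $(1,1)$ to $(m,n)$ on which $|p_i-q_j|\le5$. Splitting each diagonal step into two raises the bound to at most 6. Prepend $(0,0),(1,0)$. Every comparison in the definition of cleanness now has $|p_i-q_j|\le7$, so the path is clean.

**Suppose a clean path exists.** Replace each of its points $(i,j)$ by $(\max(i,1),\max(j,1))$. Cleanness implies that none of the resulting points is a match. Along them, $p_i-q_j$ starts in $[-3,3]$, changes by at most 1 per step, and never equals $\pm9$. It therefore stays in $[-8,8]$. Linear interpolation shows that the Fréchet distance is at most 8, so an orthogonal pair exists.

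Lemma 16 completes the proof. ∎

### 6.3 Proof of Theorem 4

We use the standard fooling-set argument.

For MCSs, take $X=\mathtt a^N\mathtt b^N\mathtt c^N$ and $Y=(\mathtt{cba})^{2N}$. A subsequence of $X$ can use at most one letter from each block $\mathtt{cba}$. So the MCSs are exactly the strings $\mathtt a^\alpha\mathtt b^\beta\mathtt c^\gamma$ with $0\le\alpha,\beta,\gamma\le N$ and $\alpha+\beta+\gamma=2N$.

For $0\le i,j\le N$, fix an accepting run on
$$\mathtt a^i\mathtt b^j\cdot\mathtt b^{N-j}\mathtt c^{N-i},$$
and record its state at the dot. If $(i,j)$ and $(i',j')$ give the same state, then both mixed concatenations are accepted. Each has at most $N$ copies of $\mathtt b$, which forces $j=j'$. Each has length $2N$, which then forces $i=i'$. So there are at least $(N+1)^2$ states.

For supersequences, take $X=\mathtt a^m$ and $Y=\mathtt b^n$. The minimal common supersequences are all their interleavings. The same argument, applied to $\mathtt a^i\mathtt b^j\cdot\mathtt a^{m-i}\mathtt b^{n-j}$, gives at least $(m+1)(n+1)$ states. ∎
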